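\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nn}{\mathbf n}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}
\allowdisplaybreaks

\title{Sharpness of partial regularity in nonlocal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $s\in(0,1)$, $n\ge3$ and $d\in[0,n-2)$ there is a uniformly convex, autonomous nonlocal energy of order $2s$ in $\R^n$ with a minimizer whose singular set has Hausdorff dimension $d$. The codimension two estimate for nonlinear nonlocal systems is therefore optimal.
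\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

We determine how large the singular set of a solution to a nonlinear nonlocal system can be. The systems have the form
\begin{equation}\label{system}
-\mathcal N_Au=0\qquad\text{in }\Omega\subset\R^n,
\end{equation}
where $\Omega$ is open and bounded, $0<s<1$, and
\[
\langle-\mathcal N_Au,\phi\rangle:=\int_{\R^n}\int_{\R^n}\big\langle A(\delta_su),\delta_s\phi\big\rangle\frac{\dd x\dd y}{|x-y|^n},
\qquad \delta_su(x,y):=\frac{u(y)-u(x)}{|x-y|^s}.
\]
The vector field $A\in C^1(\R^N;\R^N)$ is odd and satisfies
\begin{equation}\label{ass}
\begin{cases}
\ |A(w)|+|\partial A(w)||w|\le\Lambda|w|,\qquad \Lambda^{-1}|\xi|^2\le\langle\partial A(w)\xi,\xi\rangle,\\
\ |\partial A(w_1)-\partial A(w_2)|\le\Lambda\,\mathfrak m(|w_1-w_2|),
\end{cases}
\end{equation}
for some $\Lambda\ge1$ and some concave modulus of continuity $\mathfrak m\le1$.

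\begin{definition}
A \emph{weak solution} to \eqref{system} is a map $u\in W^{s,2}_{\rm loc}(\Omega;\R^N)$ with $u/(1+|x|^{n+2s})\in L^1(\R^n)$ such that $\langle-\mathcal N_Au,\phi\rangle=0$ for all $\phi\in W^{s,2}(\R^n;\R^N)$ compactly supported in $\Omega$. Its \emph{regular set} $\Omega_u$ consists of the points near which $Du$ is H\"older continuous. Its \emph{singular set} is $\Omega\setminus\Omega_u$.
\end{definition}

De Filippis, Mingione and Nowak \cite[Theorems 1.2 and 1.3]{DMN2} proved that, under \eqref{ass} and for $s>1/2$, every weak solution satisfies
\begin{equation}\label{upper}
\begin{cases}
\ \dim_{\mathcal H}(\Omega\setminus\Omega_u)\le n-2-\theta\ \text{ if } n\ge3,\qquad \Omega_u=\Omega\ \text{ if } n=2,\\
\ Du\in W^{\mathfrak s,2}_{\rm loc}(\Omega),
\end{cases}
\end{equation}
with $\theta>0$ and $\mathfrak s>s$ depending on $n,N,s,\Lambda$. Their work leaves open whether these estimates reflect the true size of the singularities. One could expect more regularity than in the local case, since the nonlinearity acts on a quotient of order $s<1$ and sees one direction at a time. Our main result shows that this does not happen, for any $s$ and any $n\geq3$.

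\begin{theorem}[Singular sets of every dimension]\label{main}
Let $n\ge3$, $0<s<1$, $0\le d<n-2$, and let $q\ge3$ be an integer. There exist an integer $N$, an even function $F\in C^q(\R^N)$, a ball $\Omega\subset\R^n$, a self-similar compact set $K\subset\Omega$ with $0<\mathcal H^d(K)<\infty$, and a compactly supported map
\[
u\in C^{0,s}(\R^n;\R^N)\cap W^{s,2}(\R^n;\R^N)\cap C^\infty(\R^n\setminus K;\R^N)
\]
with the following properties.
\begin{itemize}
\item $F$ is uniformly convex, $F(0)=0$, and the derivatives of $F$ of orders $2,\dots,q$ are bounded. In particular $A:=\partial F$ satisfies \eqref{ass}.
\item $u$ is a weak solution to \eqref{system}.
\item The singular set of $u$ is $K$. More precisely,
\begin{equation}\label{sing}
\limsup_{x\to x_0}\frac{|u(x)-u(x_0)|}{|x-x_0|^s}>0\qquad\text{for every }x_0\in K.
\end{equation}
\end{itemize}
\end{theorem}

Together with \eqref{upper}, this identifies all the possible dimensions.

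\begin{corollary}[Optimality]\label{cor}
Let $n\ge3$ and $1/2<s<1$. A number $d\ge0$ is the Hausdorff dimension of the singular set of a weak solution to \eqref{system}, for some $N$ and some $A$ as in \eqref{ass}, if and only if $d<n-2$.
\end{corollary}

We add a few comments.
\begin{itemize}
\item The singularities are produced by the nonlinearity alone. The integrand does not depend on $x$, $y$ or $u$, and near the origin it is a multiple of $|w|^2$.
\item Everywhere regularity fails for each $n\ge3$. When $n=3$, the singular set can be a Cantor set of dimension arbitrarily close to one.
\item Theorem \ref{main} also covers $s\le1/2$. For these orders \cite{DMN2} gives no dimension estimate, and we claim only the existence of the examples.
\item The numbers $N$ and $\Lambda$ depend on $n,s,d,q$ and are very large. By \eqref{upper}, for $s>1/2$ they cannot both stay bounded as $d\uparrow n-2$.
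\item The smoothness $q$ is arbitrary but finite. This is more than \eqref{ass} requires, but we do not obtain $F\in C^\infty$. The restriction comes from Lemma \ref{memory}.
\end{itemize}

\subsection{Minima}
The system in Theorem \ref{main} is the Euler--Lagrange equation of
\[
\mathcal F(v):=\int_{\R^n}\int_{\R^n}F(\delta_sv)\frac{\dd x\dd y}{|x-y|^n}.
\]
The example thus comes from a convex Dirichlet problem with smooth data. It also limits the second estimate in \eqref{upper}.

\begin{theorem}[Singular minimizers and differentiability]\label{main2}
In Theorem \ref{main} there is $u_0\in C_c^\infty(\R^n;\R^N)$ such that $u$ is the unique minimizer of $\mathcal F$ among the maps in $W^{s,2}(\R^n;\R^N)$ equal to $u_0$ outside $\Omega$. Moreover,
\begin{equation}\label{nodiff}
Du\notin W^{t,2}_{\rm loc}(\Omega)\qquad\text{whenever}\quad s+\frac{n-2-d}2\le t<1.
\end{equation}
\end{theorem}

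Hence neither $\theta$ nor $\mathfrak s-s$ in \eqref{upper} has a positive lower bound depending only on $n$ and $s$.

\subsection{Strategy}
We construct $u$ first and then look for an integrand $F=\frac\eps2|w|^2+G(w)$ with $G$ convex. The field $\partial G(\delta_su(x,y))$ will vanish except on a thin set of \emph{active} pairs $(x,y)$. One can picture these as taut cables, each carrying a force in a direction $\ell\in\R^N$. Two requirements compete. The forces must balance at every point. Convexity of $G$, on the other hand, essentially requires the scalar function $\langle\ell,u\rangle$ to attain its $C^{0,s}$ seminorm at the pair carrying $\ell$.

We first meet both requirements at a single point. We find smooth functions $\varphi_\theta$, $\theta\in\mathbb S^{n-1}$, whose average in $\theta$ is identically zero and such that $\delta_s\varphi_\theta$ has a nondegenerate global maximum at $(0,\theta)$. A sphere can therefore hold in place the points near its centre.

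We then iterate along a Cantor set in which each cell has $m=\rho^{-d}$ children, smaller by a tiny factor $\rho$. Every cell has its own sphere, which is held by the sphere of the parent. In a cell of unit size the cables carry a total force of order $m\rho^n$. By scaling, the sphere of a child is pulled inwards with force density $\rho^{-s}m\rho^n$. This pull has a direction $\lambda$ for which $\langle\lambda,u\rangle$ has second derivatives of order $\rho^{s-2}$. A nondegenerate maximum survives the perturbation if
\begin{equation}\label{count}
\rho^{-s}\cdot m\rho^n\cdot\rho^{s-2}=\rho^{\,n-2-d}\ll1.
\end{equation}
The order $s$ cancels, and the condition $d<n-2$ remains.

A last difficulty comes from the quadratic part of $F$. The fractional Laplacian of $u$ in a cell depends on the whole ancestry of that cell, whereas $G$ can only read $\delta_su$. We therefore store the ancestry in the values of $u$, through a label ranging in a finite dimensional ball. The influence of remote cells is then a differentiable function of the label.

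\subsection{Comparison with the local case and earlier work}
For uniformly elliptic systems $\operatorname{div}A(Du)=0$, the bound $\dim_{\mathcal H}(\Omega\setminus\Omega_u)<n-2$ is classical; see \cite{Gia,Min}, and \cite{DKMS} for recent estimates in the quasiconvex case. After De Giorgi's linear example \cite{DG}, singular minimizers of autonomous uniformly convex integrals were found by Ne\v cas \cite{Ne} in high dimension, and by \v Sver\'ak and Yan \cite{SY1,SY2} and Mooney and Savin \cite{MS} down to $n=3$. Their singularities are isolated, and adding dummy variables gives singular sets of dimension $n-3$. Larger singular sets occur in the presence of rough coefficients \cite{So,JMS} or of nonstandard growth with dependence on $x$ \cite{FMM}. Nonlocal partial regularity for general systems begins with \cite{DMN1,DMN2}, which rely on the self-improvement found in \cite{KMS}. Under a radial structure condition, H\"older continuity holds everywhere \cite{BDNS}.

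From \cite{SY1,SY2,MS} we take the idea of prescribing the solution and recovering the integrand by convex extension. The quadratic null Lagrangians used in \cite{SY1,SY2} are not available for functions of $\delta_su$. We use instead interactions between widely separated scales and the strict concavity of $t\mapsto t^s$. Both are specific to the nonlocal problem.

\subsection{Organization of the paper}
Section \ref{s2} fixes notation. Section \ref{s3} constructs the functions $\varphi_\theta$, and Section \ref{s4} the map $u$. The forces are found in Section \ref{s5} and the integrand in Section \ref{s6}. The proofs are completed in Section \ref{s7}.

\section{Preliminary material}\label{s2}

\subsection{Notation}
From now on $n,s,d,q$ are as in Theorem \ref{main}. Balls $B_r$ are centred at the origin, $e:=(1,0,\dots,0)$ and $\hat y:=y/|y|$. The symbol $\avg$ denotes an average with respect to the natural invariant probability measure. Derivatives are measured in operator norm. Constants $C$ depend only on $n,s,q$, and never on the dimensions $m$ and $N$ introduced below. Further dependence is shown by subscripts. We write
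\[
[v]_s:=\sup|\delta_sv|,\qquad \LL v(x):=\mathrm{p.v.}\int_{\R^n}\frac{v(y)-v(x)}{|x-y|^{n+2s}}\dd y,
\]
and recall that
\begin{equation}\label{interp}
[v]_s\le2\|v\|_\infty^{1-s}\operatorname{Lip}(v)^s.
\end{equation}
If $v$ is Lipschitz and vanishes at infinity, then $\delta_sv$, extended by zero on the diagonal, is continuous on $\R^{2n}$ and vanishes at infinity.

\subsection{Smoothing convex functions}
The following gluing argument is standard; compare \cite{Gh}.

\begin{lemma}\label{glue}
Let $\GG$ be a finite group of orthogonal maps of $\R^N$ and let $\kappa>0$. Let $H_0$ be $\GG$-invariant, with $H_0-\kappa|\cdot|^2$ convex and globally Lipschitz. Assume that $H_0$ is $C^q$ near a compact invariant set $Z$. Then there is an invariant convex $H\in C^q(\R^N)$ such that $H\le H_0$, $H=H_0$ near $Z$, $H\to\infty$ at infinity, and the derivatives of $H$ of orders $2,\dots,q$ are bounded.
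\end{lemma}

\begin{proof}
Let $H_t$ be a radial mollification of $H_0$ at scale $t\le1$. Then $\partial^2H_t\ge2\kappa$, the derivatives of $H_t$ of each order $\ge2$ are bounded, and $|H_t-H_0|\le c_*t$ for some constant $c_*$. Take an invariant cut-off $\eta$, equal to one near $Z$ and compactly supported in the open set where $H_0$ is $C^q$. Put $H:=\eta H_0+(1-\eta)(H_t-c_*t)$. On $\supp\eta$ we have $H\to H_0$ in $C^2$ as $t\to0$. Hence $\partial^2H\ge\kappa$ everywhere for small $t$, and the other properties are clear.
\end{proof}

\section{A balanced family of extremal functions}\label{s3}

We call a function on $\R^n$ \emph{balanced} if it is invariant under the orthogonal maps fixing $e$ and has zero mean on every sphere centred at the origin.

\begin{proposition}\label{profile}
There are $R>3$, a radial $\zeta\in C_c^\infty(B_R)$ equal to one on $B_3$, and a polynomial $P$, such that $\varphi(z):=\zeta(z)P(z_1,|z|^2)$ is balanced and
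\[
\delta_s\varphi(0,e)=1,\qquad\delta_s\varphi<1\ \text{ on }\R^{2n}\setminus\{(0,e)\},\qquad D^2(\delta_s\varphi)(0,e)<0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: A function of one variable.} For $t\ge0$ let
\[
\mu(t):=\frac t{s+(1-s)t}.
\]
This function is increasing and strictly concave, $\mu(0)=0$, and $\mu(t)\ge t$ on $[0,1]$. The arithmetic-geometric mean inequality gives $\mu(t)<t^s$ for $t\ne0,1$. Comparing second derivatives, $t^s-\mu(t)\ge(t-1)^2/C$ near $t=1$.

The function $\vartheta(t):=t(1-\mu(t))$ is concave on $[0,1]$ and vanishes at both endpoints, with $\vartheta'(0)=1$ and $\vartheta'(1)=-s$. Extend it to an odd, $2$-periodic function. Then $\vartheta$ is $1$-Lipschitz, $|\vartheta|\le s/(1+s)$, and $|\vartheta(t)|\le s(t-1)$ for $t\ge1$. Put $\Upsilon(t):=\vartheta(t)/t$, so that $\Upsilon=1-\mu$ on $[0,1]$. For $t\ge1$,
\[
|\Upsilon(t)|\le\frac{s(t-1)}t\le\mu(t)-1,\qquad|\Upsilon'(t)|\le\frac1t+\frac{t-1}{t^2}\le1,\qquad-\frac12\le\Upsilon(t)\le\frac14.
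\]
In particular $\Upsilon\ge1-\mu$ on $[0,\infty)$. We claim that, for distinct $a,b\ge0$,
\begin{equation}\label{oned}
\Upsilon(a)-\Upsilon(b)\le|a-b|^s,\qquad\text{with equality only if }(a,b)=(0,1).
\end{equation}
If $a\le1$ and $b>a$, then $\Upsilon(a)-\Upsilon(b)\le\mu(b)-\mu(a)\le\mu(b-a)\le(b-a)^s$, and equality forces $a=0$, $b=1$. If $b<a\le1$, the left-hand side of \eqref{oned} is negative. If $a,b\ge1$, it is at most $\min\{|a-b|,3/4\}<|a-b|^s$. If $b<1<a$, it is at most $\Upsilon(a)-\Upsilon(1)<(a-1)^s$. This proves \eqref{oned}.

\emph{Step 2: A balanced function.} Let $E$ range over the three-dimensional subspaces of $\R^n$ containing $e$, let $\pi_E$ be the orthogonal projection onto $E$, and set
\[
\varphi_1(z):=\avg_E\,\Upsilon(|\pi_E(z-e)|).
\]
The mean of $\Upsilon(|z-e|)$ over the sphere of radius $r$ in $E$ equals $\frac1{2r}\int_{|1-r|}^{1+r}\vartheta\dd t$. This is zero, because a primitive of $\vartheta$ is even and $2$-periodic. Hence $\varphi_1$ is balanced. It is Lipschitz and vanishes at infinity, $\varphi_1(0)=0$ and $\varphi_1(e)=1$. By \eqref{oned}, $\delta_s\varphi_1\le1$, and equality can hold only on
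\[
\Sigma:=\{(x,e):|x-e|=1\}.
\]
Moreover $\varphi_1(x)\ge1-\mu(|x-e|)$. Since $|\pi_E\xi|\ge|\xi_1|$ and $\avg_E|\pi_E\xi|$ is a norm, for $|\xi|\le1$ we also have
\begin{equation}\label{cone}
\varphi_1(e+\xi)\le1-\avg_E|\pi_E\xi|\le1+s\xi_1-|\xi|/C.
\end{equation}

\emph{Step 3: Isolating the maximum.} Let $\gamma$ be smooth and compactly supported on $[0,\infty)$, positive on $[0,2]$, equal to $s$ near zero, and such that $\gamma(1)=1$. The functions
\[
\varphi_2(z):=z_1\gamma(|z|),\qquad\varphi_3:=(1-t)\varphi_1+t\varphi_2
\]
are balanced, where $t>0$ is small. With $l:=|x-e|$ we have $2x_1=1+|x|^2-l^2$. So, for $x$ near zero,
\[
\varphi_1(x)-1+l^s\ge(l-1)^2/C,\qquad\varphi_2(x)-1+l^s\ge\frac s2|x|^2-C(l-1)^2.
\]
Together with \eqref{cone}, this gives $c_0>0$ and an open neighbourhood $\mathcal O$ of $(0,e)$ such that, for all small $t$ and all $(x,e+\xi)\in\mathcal O$,
\begin{equation}\label{barriers}
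\varphi_3(x)\ge1-|x-e|^s+\frac{ts}2|x|^2,\qquad\varphi_3(e+\xi)\le1+s\xi_1-c_0|\xi|.
\end{equation}
By Taylor's formula,
\begin{equation}\label{taylor}
|e+\xi-x|^s\ge|x-e|^s+s\xi_1-C(|x|+|\xi|)|\xi|.
\end{equation}
After shrinking $\mathcal O$ independently of $t$, we obtain $\delta_s\varphi_3<1$ on $\mathcal O\setminus\{(0,e)\}$.

If $(x,e)\in\Sigma\setminus\mathcal O$, then $x_1>0$ and $|x|\le2$, so that $\delta_s\varphi_2(x,e)<1$. Thus $\delta_s\varphi_2<1$, and hence $\delta_s\varphi_3<1$, on an open neighbourhood $\mathcal O'$ of $\Sigma\setminus\mathcal O$ which does not depend on $t$. Outside $\mathcal O\cup\mathcal O'$ we have $\sup\delta_s\varphi_1<1$. We can therefore fix $t$ so small that $\delta_s\varphi_3<1$ everywhere except at $(0,e)$.

\emph{Step 4: Regularization.} Set
\[
\varphi_-(x):=1-|x-e|^s+\beta|x|^2,\qquad\varphi_+(y):=1+s(y_1-1)-\beta'|y-e|^2.
\]
Here $0<\beta\le ts/2$ is so small that $\Delta\varphi_-(0)=2n\beta-s(n+s-2)<0$. By \eqref{taylor}, if $\beta'$ is large then, near $(0,e)$,
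\begin{equation}\label{quad}
\varphi_+(y)-\varphi_-(x)\le|x-y|^s-\frac\beta2\big(|x|^2+|y-e|^2\big).
\end{equation}
Let $P_2$ be the second order Taylor polynomial of $\varphi_-$ at zero, minus $\Delta\varphi_-(0)|x|^2/(2n)$. It is harmonic and vanishes at zero, so it is balanced. Near zero both $P_2\ge\varphi_-$ and $\varphi_3\ge\varphi_-$, while $\varphi_3\le\varphi_+$ near $e$.

Let $0\le\eta_r\le1$ be a standard radial cut-off at scale $r$, equal to one near zero. Define $\psi(z):=\eta_r(z-e)(\varphi_+-\varphi_3)(z)$ and
\[
\varphi_4(z):=\varphi_3(z)+\eta_r(z)(P_2-\varphi_3)(z)+\psi(z)-\psi(-z).
\]
This function is balanced, and smooth near $0$ and $e$. The corrections are uniformly Lipschitz and of size $O(r)$, so $[\varphi_4-\varphi_3]_s\to0$ by \eqref{interp}. On neighbourhoods independent of $r$ we still have $\varphi_4\ge\varphi_-$ near $0$ and $\varphi_4\le\varphi_+$ near $e$. In view of \eqref{quad}, for small $r$ the function $\delta_s\varphi_4$ has a unique and nondegenerate maximum at $(0,e)$, with value one. By \eqref{interp}, this remains true after multiplying $\varphi_4$ by a radial cut-off at a large scale. We may thus assume that $\varphi_4$ has compact support.

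Fix $\zeta$ equal to one on a neighbourhood of $\overline B_3\cup\supp\varphi_4$, and then fix $R$. Mollify $\varphi_4$ with a radial kernel, which keeps it balanced, and approximate the result in $C^2(\overline B_R)$ by polynomials. Average these over the orthogonal maps fixing $e$, and subtract their spherical means. We obtain balanced functions $\varphi=\zeta P(z_1,|z|^2)$ that converge to $\varphi_4$ in $[\cdot]_s$, and in $C^2$ near $0$ and $e$. Adding $\zeta z_1(a_0+a_1|z|^2+a_2|z|^4)$, with coefficients tending to zero, we can arrange that
\[
\varphi(e)=1,\qquad\partial_1\varphi(0)=\partial_1\varphi(e)=s.
\]
By symmetry $(0,e)$ is then a critical point of $\delta_s\varphi$, with value one. If the approximation is close enough, $\delta_s\varphi$ is uniformly concave on a fixed ball around $(0,e)$ and is less than one outside it.
\end{proof}

For $\theta\in\mathbb S^{n-1}$ put $\varphi_\theta(z):=\zeta(z)P(\langle z,\theta\rangle,|z|^2)$. Let $U\in C_c^\infty(B_R;\R^k)$ be the map whose components are the functions $\zeta z^\alpha$ with $|\alpha|\le\max\{5,2\deg P\}$. These are linearly independent and $\varphi$ is balanced. Hence there is a smooth $\Phi:\mathbb S^{n-1}\to\R^k$ such that
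\begin{equation}\label{Phi}
\varphi_\theta=\langle\Phi(\theta),U\rangle,\qquad\avg_\theta\Phi(\theta)=0.
\end{equation}

\begin{lemma}\label{jets}
Let $V:=\delta_sU$. For every $\theta\in\mathbb S^{n-1}$ we have $V(0,\theta)\ne0$, and the differential $V'(0,\theta)$ is injective. Moreover,
\[
\bigcap_\theta\operatorname{Im}V'(0,\theta)=\{0\},\qquad\bigcap_\theta\R\,V(0,\theta)=\{0\}.
\]
\end{lemma}

\begin{proof}
Polynomials of degree five interpolate arbitrary first order jets at three points. So the values of $U,\partial_1U,\dots,\partial_nU$ at $0,\theta,\theta'$ are linearly independent when $\theta\ne\theta'$. Now $V(0,\theta)=U(\theta)-U(0)$ and
\[
V'(0,\theta)(\xi,\xi')=DU(\theta)\xi'-DU(0)\xi-s\langle\theta,\xi'-\xi\rangle\big(U(\theta)-U(0)\big).
\]
A vector that belongs to all the images must have $\xi'=0$ and $\langle\theta,\xi\rangle=0$ for each $\theta$, with $\xi$ independent of $\theta$. It is therefore zero. The other assertions are immediate.
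\end{proof}

\section{The singular map}\label{s4}

We use five small parameters, chosen in the order
\[
\sigma,\quad\rho,\quad\tau,\quad\eps,\quad\kappa.
\]
The first depends only on $n,s,q$. Each of the others is small in terms of $n,s,d,q$ and of the choices made before it. We require $m:=\rho^{-d}$ to be an integer, which is possible for arbitrarily small $\rho$.

\subsection{The Cantor set and the labels}
Since $m\rho^{n-1}\to0$ as $\rho\to0$, there are points $p_1,\dots,p_m\in B_{\sigma/2}$ at mutual distance at least $\rho^{1-1/n}$. Let $\psi_i(z):=p_i+\rho z$, so that $\psi_i(\overline B_R)\subset B_\sigma$. For a word $I=(i_1,\dots,i_j)$ of length $|I|=j\ge0$, put $\psi_I:=\psi_{i_1}\circ\dots\circ\psi_{i_j}$. Distinct balls $\psi_I(\overline B_R)$ with $|I|=j$ are at distance at least $\frac12\rho^{j-1/n}$. The self-similar set
\[
K:=\bigcap_j\bigcup_{|I|=j}\psi_I(\overline B_R)
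\]
satisfies $0<\mathcal H^d(K)<\infty$ by the Moran--Hutchinson theorem \cite{Hu}, because the pieces are disjoint and $m\rho^d=1$.

Let $\CC$ be the closed unit ball of $\R^m$, let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis, and define
\[
T_ic:=\tfrac14\mathbf e_i+\tfrac18c,\qquad T_I:=T_{i_j}\circ\dots\circ T_{i_1},\qquad c_I:=T_I0.
\]
We call $c_I$ the \emph{label} of $I$. The balls $T_i\CC$ are disjoint, do not contain zero, and lie in $\{|c|\le3/8\}$. For $c\in\CC$ let
\[
\nn(c):=\frac{(1,c)}{\sqrt{1+|c|^2}}\in\R^{m+1}.
\]
The derivatives of $\nn$ are bounded independently of $m$. The differential $\nn'(c)$ maps $\R^m$ onto $\nn(c)^\perp$, and
\begin{equation}\label{labels}
|\nn'(c)\xi|\ge|\xi|/2,\qquad0\le\langle\nn(c),\nn(c')\rangle\le1-|c-c'|^2/C.
\end{equation}

Fix an integer $M\ge3/s$. The target space is $\R^N:=\mathbb V^M$, where $\mathbb V:=\R^{m+1}\otimes\R^k$. Its $M$ blocks are numbered modulo $M$, and we identify $\mathbb V$ with block zero. Let $S$ be the orthogonal map that shifts each block to the next. With $U_c:=\nn(c)\otimes U$, define
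\begin{equation}\label{defu}
v(z;c):=\sum_I\rho^{s|I|}S^{|I|}U_{T_Ic}(\psi_I^{-1}z),\qquad u:=v(\cdot\,;0).
\end{equation}
At each point, at most one term of each length is nonzero, and the sum is locally finite outside $K$. So $v$ is smooth for $z\notin K$. It is bounded on $\R^n\times\CC$, and so is each of its derivatives in $c$.

\begin{lemma}\label{single}
We have $u\in W^{1,2}(\R^n;\R^N)$ and $[u]_s\le C$. For all $z\ne z'$ there is a word $I$ such that
\begin{equation}\label{oneterm}
\big|\delta_su(z,z')-S^{|I|}\delta_sU_{c_I}(\psi_I^{-1}z,\psi_I^{-1}z')\big|\le\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The sum of the terms of length $j$ has squared $W^{1,2}$ norm at most $C\rho^{j(n-d+2s-2)}$, and $n-d>2$. This gives $u\in W^{1,2}$.

Let $t:=|z-z'|$. At most two terms of length $j$ contribute to $\delta_su(z,z')$, each by at most $C\min\{(t/\rho^j)^{1-s},(\rho^j/t)^s\}$. Let $j_0\ge0$ minimize $|\log(t/\rho^j)|$. The lengths $j\ne j_0$ contribute at most $C\rho^{\min\{s,1-s\}/2}$ in total. If two terms of length $j_0$ contribute, then $t\ge\frac12\rho^{j_0-1/n}$, and both are bounded by $C\rho^{s/n}$. This proves \eqref{oneterm} for small $\rho$, and $[u]_s\le C$ follows.
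\end{proof}

\subsection{The influence of remote cells}
The rescaled maps $u_I:=\rho^{-s|I|}S^{-|I|}u\circ\psi_I$ satisfy
\begin{equation}\label{scaling}
\delta_su(\psi_Ix,\psi_Iy)=S^{|I|}\delta_su_I(x,y),\qquad\LL u(\psi_Ix)=\rho^{-s|I|}S^{|I|}\LL u_I(x).
\end{equation}
The next lemma shows that $u_I$ and $\LL u_I$ depend on $I$ only through differentiable functions of the label. It is in the spirit of the invariant section theorem \cite{HPS}.

\begin{lemma}\label{memory}
There are $r,g\in C^{q+1}(\overline B_2\times\CC;\R^N)$, with $\|r\|_{C^{q+1}}\le C\rho^{1-s}$, such that for every word $I$
\[
u_I=v(\cdot\,;c_I)+r(\cdot,c_I)+\mathrm{const}\quad\text{on }\overline B_2,\qquad
\LL u_I=\LL v(\cdot\,;c_I)+g(\cdot,c_I)\quad\text{on }\overline B_2\setminus K.
\]
\end{lemma}

\begin{proof}
Let $r_I:=u_I-v(\cdot\,;c_I)$ and $v_i(z;c):=v(z;c)-\rho^sSv(\psi_i^{-1}z;T_ic)$. Then $v_i=U_c$ on $\psi_i(B_R)$, so $\LL v_i$ is smooth on $\psi_i(\overline B_2)\times\CC$. We have $r_\emptyset=0$ and
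\[
r_{Ii}=\rho^{-s}S^{-1}\big(r_I+v_i(\cdot\,;c_I)\big)\circ\psi_i.
\]
By induction $r_I$ is bounded, it is smooth in $B_R$, and on $\overline B_2$
\begin{equation}\label{recursion}
\begin{aligned}
Dr_{Ii}&=\rho^{1-s}S^{-1}(Dr_I+DU_{c_I})\circ\psi_i,\\
\LL r_{Ii}&=\rho^sS^{-1}\big(\LL r_I+\LL v_i(\cdot\,;c_I)\big)\circ\psi_i.
\end{aligned}
\end{equation}
Take a radial $\eta\in C_c^\infty(\operatorname{int}\CC)$ with a fixed profile, equal to one for $|c|\le1/2$. Set
\[
\mathcal T_if(z,c):=\eta(T_i^{-1}c)\,S^{-1}f(\psi_iz,T_i^{-1}c),
\]
extended by zero for $c\notin T_i\CC$. The supports are disjoint, so that $\|\sum_i\mathcal T_if_i\|_{C^{q+1}}\le C\max_i\|f_i\|_{C^{q+1}}$. For small $\rho$ the equations
\[
\tilde r=\rho^{1-s}\sum_i\mathcal T_i(\tilde r+D_zU_c),\qquad g=\rho^s\sum_i\mathcal T_i(g+\LL v_i)
\]
can therefore be solved in $C^{q+1}$ by Neumann series, and $\|\tilde r\|_{C^{q+1}}\le C\rho^{1-s}$. Both solutions vanish at $c=0$, and their values at the labels satisfy \eqref{recursion}. Hence $\tilde r(\cdot,c_I)=Dr_I$ and $g(\cdot,c_I)=\LL r_I$. It remains to put $r(z,c):=\int_0^1\tilde r(tz,c)z\dd t$.
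\end{proof}

\subsection{The quotient near the active pairs}
Define
\[
Q:=\bigcup_i\psi_i(B_\sigma),\qquad X:=\overline B_{5\sigma}\setminus\bigcup_i\psi_i(B_{2\sigma}),\qquad Y:=\{1-\sigma\le|y|\le1+\sigma\}.
\]
The terms in \eqref{defu} with $|I|\ge2$ are supported in $Q$. Moreover $\operatorname{dist}(X,Q)\ge\sigma\rho$ and $\psi_i(Y)\subset\operatorname{int}X$. We write $\omega=(x,y,c)$ for the points of the compact sets
\[
\DD:=X\times Y\times\CC\ \subset\ \DD^+:=\overline B_{1/4}\times\{1/2\le|y|\le2\}\times\CC.
\]
On $\DD^+$ let $W:=W_0+W_1+W_2\in C^{q+1}$, where
\begin{gather*}
W_0(\omega):=\nn(c)\otimes V(x,y),\qquad W_1(\omega):=\rho^sS\sum_i\delta_s(U_{T_ic}\circ\psi_i^{-1})(x,y),\\
W_2(\omega):=\delta_s[r(\cdot,c)](x,y).
\end{gather*}
The map $W_0$ takes values in block zero and $W_1$ in block one, and
\begin{equation}\label{Wbounds}
\|W_0\|_{C^3}\le C,\qquad|W_1|\le C\rho^s\le\sigma,\qquad\|W_1\|_{C^2}\le C\rho^{s-2},\qquad\|W_2\|_{C^2}\le\sigma.
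\end{equation}
For $\lambda\in\R^N$, with component $\lambda_0$ in block zero, we introduce the weighted norm
\[
\|\lambda\|:=|\lambda_0|+\rho^{s-2}|\lambda-\lambda_0|.
\]
It satisfies
\begin{equation}\label{norm}
|\lambda|\le\|\lambda\|\le2\rho^{s-2}|\lambda|,\qquad\|\langle\lambda,W\rangle\|_{C^2(\DD^+)}\le C\|\lambda\|.
\end{equation}
The terms of $v$ of length at least two add up to at most $C\rho^{2s}$. Those among them that lie in block zero add up to at most $C\rho^{Ms}\le C\rho^3$. By Lemma \ref{memory}, for $\omega=(x,y,c_I)\in\DD^+$ we thus have
\begin{equation}\label{remainder}
\delta_su_I(x,y)=W(\omega)+E,\qquad|\langle\lambda,E\rangle|\le C\rho^{2+s}\|\lambda\|,\qquad E=0\ \text{ if }x\notin Q.
\end{equation}

For $\omega=(x,y,c)\in\DD$ put $\omega^*:=(0,\hat y,c)$, so that $|\omega-\omega^*|\le6\sigma$. The model direction of the force is
\[
\ell^0(\omega):=\nn(c)\otimes\Phi(\hat y)\in\mathbb V.
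\]
For $\omega'=(x',y',c')\in\R^{2n}\times\CC$ let
\[
\Psi_\omega(\omega'):=\langle\nn(c),\nn(c')\rangle\,\delta_s\varphi_{\hat y}(x',y').
\]
On $\DD^+$ this equals $\langle\ell^0(\omega),W_0(\omega')\rangle$. The function $\Psi_\omega$ attains its maximum, which is one, at $\omega^*$. Its Hessian there is block diagonal, with blocks $D^2(\delta_s\varphi_{\hat y})(0,\hat y)$ and $-\nn'(c)^T\nn'(c)$. By Proposition \ref{profile} and \eqref{labels}, there are $\sigma_0,\nu_0\in(0,1/4)$, depending only on $n$ and $s$, such that
\begin{equation}\label{model}
\begin{cases}
\ D^2\Psi_\omega(\omega')\le-\nu_0&\text{if }|\omega'-\omega^*|\le\sigma_0,\\
\ \Psi_\omega(\omega')\le1-\nu_0&\text{if }|\omega'-\omega^*|\ge\sigma_0.
\end{cases}
\end{equation}
The set of points $\omega'$ in the first line is convex and contained in $\DD^+$. We take $6\sigma<\sigma_0$, so that it contains $\omega$.

\section{Equilibrium of forces}\label{s5}

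Let $\chi_0\in C_c^\infty(B_{4\sigma})$ be equal to one on $B_{3\sigma}$. Put $\Omega:=B_{3\sigma}$ and $\chi:=\chi_0-\sum_i\chi_0\circ\psi_i^{-1}$. Then $\supp\chi\subset\operatorname{int}X$ and, by telescoping,
\begin{equation}\label{partition}
\sum_I\chi\circ\psi_I^{-1}=1\qquad\text{on }\Omega\setminus K.
\end{equation}
Choose $\tilde a\in C_c^\infty(\operatorname{int}X)$ such that
\[
0\le\tilde a\le1,\qquad\tilde a>0\ \text{ on }\supp\chi,\qquad\tilde a=1\ \text{ on }\bigcup_i\psi_i(Y),\qquad\int\tilde a\dd x\le Cm\rho^n.
\]
For this it suffices to take $\tilde a\le\rho^n$ outside the balls $\psi_i(B_2)$. Let $\tilde b\in C_c^\infty(\operatorname{int}Y)$ be radial and nonnegative, depending only on $n,q,\sigma$, with $\int\tilde b^q\dd y=1$. Set
\begin{equation}\label{weights}
a:=\tilde a^q,\qquad b:=\tilde b^q,\qquad h(\omega):=\tau\,\tilde a(x)\tilde b(y)|x-y|^{(n+s)/q},
\end{equation}
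with $\tau$ so small that $\|h\|_{C^2(\DD^+)}\le\sigma$.

Given $\ell:\DD\to\R^N$, the forces at the two ends of the cables are
\[
\mathcal A\ell(x,c):=a(x)\int b(y)\ell(x,y,c)\dd y,\qquad\mathcal B\ell(y,c):=b(y)\int a(x)\ell(x,y,c)\dd x,
\]
extended by zero to $\R^n\times\CC$. Finally, let $f(x,c):=\LL v(x;c)+g(x,c)$, which is $C^{q+1}$ on $X\times\CC$.

\begin{proposition}\label{forces}
There is $\ell\in C^q(\DD;\R^N)$ such that
\begin{align}
&\|\ell-\ell^0\|\le C\sigma\qquad\text{on }\DD,\label{close}\\
&(W')^T\ell=\nabla h\qquad\text{on }\DD,\label{tangent}\\
&\mathcal A\ell(x,c)+\eps\chi(x)f(x,c)=\rho^{-s}S\sum_i\mathcal B\ell(\psi_i^{-1}x,T_ic)\qquad\text{on }\R^n\times\CC.\label{balance}
\end{align}
Here $W'$ and $\nabla h$ are taken with respect to all the variables $(x,y,c)$.
\end{proposition}

\begin{proof}
\emph{Step 1: A right inverse.} Let $J(\omega):\R^{2n+m}\to\mathbb V$ be the component of $W'(\omega)$ in block zero. Let $\Pi(\omega)$ be the orthogonal projection of $\mathbb V$ onto $(\operatorname{Im}J(\omega))^\perp$. By \eqref{Wbounds}, $|J(\omega)-W_0'(\omega^*)|\le C\sigma$ on $\DD$. With $\theta=\hat y$,
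\[
W_0'(\omega^*)(\xi,\xi',\dot c)=\nn(c)\otimes V'(0,\theta)(\xi,\xi')+\nn'(c)\dot c\otimes V(0,\theta),
\]
and the two terms are orthogonal. By Lemma \ref{jets} and \eqref{labels}, this linear map is bounded below by $1/C$. The projection onto the orthogonal complement of its image is
\[
\nn\nn^T\otimes\Pi_\theta^1+(\mathrm{Id}-\nn\nn^T)\otimes\Pi_\theta^2,
\]
where $\Pi_\theta^1$ and $\Pi_\theta^2$ project $\R^k$ onto $(\operatorname{Im}V'(0,\theta))^\perp$ and $V(0,\theta)^\perp$. Again by Lemma \ref{jets}, the averages of $\Pi_\theta^1$ and $\Pi_\theta^2$ are positive definite matrices, which depend only on $n$ and $s$. Since $b$ is radial, for small $\sigma$ we conclude that
\[
J^TJ\ge1/C,\qquad\mathbb M(x,c):=\int b(y)\Pi(x,y,c)\dd y\ge1/C.
\]
For $\xi:\DD\to\R^{2n+m}$ define
\[
\mathcal E\xi:=J(J^TJ)^{-1}\xi-\Pi\,\mathbb M^{-1}\int b(y)J(J^TJ)^{-1}\xi\dd y.
\]
This takes values in block zero, and
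\begin{equation}\label{inverse}
(W')^T\mathcal E\xi=\xi,\qquad\int b(y)\,\mathcal E\xi\dd y=0,\qquad\sup\|\mathcal E\xi\|\le C\sup|\xi|.
\end{equation}

\emph{Step 2: Reduction to a fixed point.} For continuous $\lambda:X\times\CC\to\R^N$ put
\[
\ell[\lambda]:=\ell^0+\lambda+\mathcal E\big(\nabla h-(W')^T(\ell^0+\lambda)\big).
\]
Then \eqref{tangent} holds. By \eqref{Phi} and \eqref{inverse}, $\mathcal A\ell[\lambda]=a\lambda$. We have $W_0'(\omega)^T\ell^0(\omega)=\nabla\Psi_\omega(\omega)$ and $\nabla\Psi_\omega(\omega^*)=0$, while $\ell^0$ is orthogonal to $W_1$. Hence $|(W')^T\ell^0|\le C\sigma$. Using also \eqref{norm}, we get
\begin{equation}\label{ellbound}
\sup\|\ell[\lambda]-\ell^0\|\le C\sigma+C\sup\|\lambda\|.
\end{equation}
In fact $\ell[\lambda](\omega)=\ell[0](\omega)+\mathbb Q(\omega)\lambda(x,c)$, where $\ell[0]$ and the matrix field $\mathbb Q$ are $C^q$, and $\|\mathbb Q\lambda\|\le C\|\lambda\|$.

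Denote the right-hand side of \eqref{balance} by $\mathcal K\ell$. It is supported in $\bigcup_i\psi_i(Y)\times\CC$, where $a=1$. So \eqref{balance} follows from
\begin{equation}\label{fixed}
\lambda=\mathcal K\ell[\lambda]-\eps\chi f/a,
\end{equation}
where $\chi f/a$ is extended by zero outside $\supp\chi$ and is of class $C^q$. The sets $\psi_i(Y)$ are disjoint, so \eqref{norm} gives
\begin{equation}\label{key}
\sup\|\mathcal K\ell\|\le2\rho^{s-2}\rho^{-s}\|b\|_\infty\Big(\int a\dd x\Big)\sup|\ell|\le C_\sigma\,\rho^{\,n-2-d}\sup|\ell|.
\end{equation}
This is the computation announced in \eqref{count}. As $d<n-2$, for small $\rho$ the right-hand side of \eqref{fixed} is a $\frac12$-contraction in the norm $\sup\|\cdot\|$. Its fixed point satisfies
\[
\sup\|\lambda\|\le C_\sigma\rho^{\,n-2-d}+C_{\sigma,\rho}\,\eps\le\sigma,
\]
once $\rho$ and then $\eps$ are small enough. Now \eqref{close} follows from \eqref{ellbound}.

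\emph{Step 3: Regularity.} Equation \eqref{fixed} reads $\lambda=\mathcal K_0\lambda+\lambda^*$, with $\lambda^*\in C^q$ and
\[
\mathcal K_0\lambda(x,c)=\sum_i\int_X\mathbb K_i(x,x',c)\lambda(x',T_ic)\dd x'.
\]
The kernels $\mathbb K_i$ are $C^q$, and $\sum_i\int_X\|\mathbb K_i\|\dd x'\le1/2$ by the estimates above. Derivatives in $x$ fall only on the kernels, and the maps $T_i$ are affine contractions. Therefore, for $1\le j\le q$,
\[
\sup\|D^j\mathcal K_0\lambda\|\le\frac12\sup\|D^j\lambda\|+C_{\sigma,\rho}\sum_{i<j}\sup\|D^i\lambda\|.
\]
For small $t>0$, the operator $\mathcal K_0$ is thus a contraction on $C^q$ in the norm $\sum_{j\le q}t^j\sup\|D^j\lambda\|$. So $\lambda$ and $\ell:=\ell[\lambda]$ are of class $C^q$.
\end{proof}

\section{The convex integrand}\label{s6}

Let $\GG$ be the group formed by the maps $\pm S^j$. For $\omega\in\DD$ consider the affine function
\[
L_\omega(w):=h(\omega)+\langle\ell(\omega),w-W(\omega)\rangle,\qquad w\in\R^N.
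\]
These will be tangent planes of a convex function. The next lemma compares them with all the values taken by $\delta_su$.

\begin{lemma}\label{support}
There is $\nu\equiv\nu(n,s)>0$ such that the following hold for every $\omega\in\DD$.
\begin{enumerate}
\item[(i)] $L_\omega(W(\omega'))\le h(\omega')-\nu|\omega-\omega'|^2$ for all $\omega'\in\DD^+$.
\item[(ii)] $L_\omega(0)\le-\nu$, and $L_\omega(OW(\omega'))\le-\nu$ for all $\omega'\in\DD^+$ and $O\in\GG\setminus\{\mathrm{Id}\}$.
\item[(iii)] Let $z\ne z'$ and $O\in\GG$. Either $L_\omega(O\delta_su(z,z'))\le-\nu$, or there are a word $I$ and a point $\omega'=(x',y',c_I)\in\DD^+$ such that
\[
\{z,z'\}=\{\psi_Ix',\psi_Iy'\},\qquad O\delta_su(z,z')=\delta_su_I(x',y').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma(\omega'):=\langle\ell(\omega),W(\omega')\rangle-h(\omega')$. By \eqref{Wbounds}, \eqref{norm} and \eqref{close},
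\[
\|\Gamma-\Psi_\omega\|_{C^2(\DD^+)}\le C\sigma,\qquad|\Gamma(\omega)-1|\le C\sigma,
\]
and $\nabla\Gamma(\omega)=0$ by \eqref{tangent}. Note that $L_\omega(W(\omega'))-h(\omega')=\Gamma(\omega')-\Gamma(\omega)$. By \eqref{model}, for small $\sigma$ this difference is at most $-\frac{\nu_0}4|\omega-\omega'|^2$ if $|\omega'-\omega^*|\le\sigma_0$, and at most $-\nu_0/2$ otherwise. The diameter of $\DD^+$ is bounded by an absolute constant, so (i) follows.

Since $L_\omega(w)=\langle\ell(\omega),w\rangle-\Gamma(\omega)$, we also have
\begin{equation}\label{rough}
L_\omega(w)\le\langle\ell^0(\omega),w\rangle-1+C\sigma(1+|w|).
\end{equation}
This gives the bound for $L_\omega(0)$. By \eqref{Wbounds},
\[
L_\omega(OW(\omega'))\le\langle\ell^0(\omega),OW_0(\omega')\rangle-1+C\sigma.
\]
The scalar product vanishes unless $O=\pm\mathrm{Id}$. For $O=-\mathrm{Id}$ it equals $\Psi_\omega(y',x',c')$, which is at most $1-\nu_0$ because $|y'|\ge1/2$. This proves (ii).

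For (iii), after exchanging $z$ and $z'$ if necessary, we may assume $O=S^{-j}$. Take $I$ from Lemma \ref{single} and let $\omega':=(\psi_I^{-1}z,\psi_I^{-1}z',c_I)$. If $|I|\not\equiv j$ modulo $M$, then \eqref{oneterm} and \eqref{rough} give $L_\omega(O\delta_su(z,z'))\le-1+C\sigma$. Otherwise they give
\[
L_\omega(O\delta_su(z,z'))\le\Psi_\omega(\omega')-1+C\sigma.
\]
By \eqref{model}, either the right-hand side is at most $-\nu_0/2$, or $\omega'\in\DD^+$. In the latter case \eqref{scaling} yields the second alternative.
\end{proof}

We call $(z,z')$ \emph{active} if $\{z,z'\}=\{\psi_Ix,\psi_Iy\}$ for some word $I$ and some $(x,y)\in\supp a\times\supp b$. This representation is unique. Indeed, $|z-z'|$ determines $|I|$, distinct cells of the same length are disjoint, and $X\cap Y=\emptyset$.

\begin{proposition}\label{integrand}
There is an even convex function $G\in C^q(\R^N)$, vanishing near zero and with bounded derivatives of orders $2,\dots,q$, such that
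\begin{equation}\label{gradG}
\partial G\big(\delta_su(\psi_Ix,\psi_Iy)\big)=a(x)b(y)|x-y|^{n+s}S^{|I|}\ell(x,y,c_I)
\end{equation}
for all $I$ and all $(x,y)\in\supp a\times\supp b$, while $\partial G(\delta_su(z,z'))=0$ if $(z,z')$ is not active.
\end{proposition}

\begin{proof}
Define
\[
\mathcal J(\omega,w):=L_\omega(w)+\kappa|w-W(\omega)|^2,\qquad H_0(w):=\max_{O\in\GG,\ \omega\in\DD}\mathcal J(\omega,Ow).
\]
The function $H_0$ is $\GG$-invariant. Moreover $H_0-\kappa|\cdot|^2$ is a maximum of affine functions with bounded slopes, hence convex and Lipschitz. The map $W$ is bounded and Lipschitz on $\DD^+$. So, for small $\kappa$, Lemma \ref{support} gives $H_0(0)<0$ and
\begin{equation}\label{strict}
\mathcal J(\omega,W(\omega'))\le h(\omega')-\frac\nu2|\omega-\omega'|^2,\qquad\mathcal J(\omega,OW(\omega'))\le-\frac\nu2,
\end{equation}
for $\omega\in\DD$, $\omega'\in\DD^+$ and $O\ne\mathrm{Id}$.

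\emph{Step 1: Pairs that are not active.} We claim that for such pairs
\begin{equation}\label{inactive}
H_0(\delta_su(z,z'))\le0.
\end{equation}
Fix $\omega\in\DD$ and $O\in\GG$, and put $w:=O\delta_su(z,z')$, so that $|w|\le C$. In the first alternative of Lemma \ref{support}(iii) we have $\mathcal J(\omega,w)\le-\nu+C\kappa\le0$. In the second, $h(\omega')=0$ because the pair is not active, and $w=W(\omega')+E$ as in \eqref{remainder}. If $x'\notin Q$, then $E=0$ and \eqref{strict} gives $\mathcal J(\omega,w)\le0$. If $x'\in Q$, then $|\omega-\omega'|\ge\sigma\rho$. Since $\|\ell(\omega)\|\le C$, Lemma \ref{support}(i) and \eqref{remainder} give
\[
\mathcal J(\omega,w)\le-\nu\sigma^2\rho^2+C\rho^{2+s}+C\kappa.
\]
This is negative when $\rho$, and then $\kappa$, are small enough. Thus \eqref{inactive} holds.

\emph{Step 2: Active pairs.} The compact set $\DD_0:=\supp a\times\supp b\times\{|c|\le1/2\}$ lies in the interior of $\DD$. Let $\omega_0\in\DD_0$. By \eqref{strict}, and since $h\ge0$, the maximum defining $H_0(W(\omega_0))$ is attained only at $(\mathrm{Id},\omega_0)$, and the Hessian of $\mathcal J$ in $\omega$ is negative definite there. By compactness and the implicit function theorem, for $w$ near $W(\omega_0)$ the maximum is attained only at $(\mathrm{Id},\omega(w))$, where $\omega(\cdot)$ is of class $C^{q-1}$. Consequently
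\[
\partial H_0(w)=\ell(\omega(w))+2\kappa\big(w-W(\omega(w))\big)
\]
is of class $C^{q-1}$. Therefore $H_0$ is $C^q$ near the compact invariant set $Z:=\GG\,W(\DD_0)$, and
\begin{equation}\label{jet}
H_0(OW(\omega_0))=h(\omega_0),\qquad\partial H_0(OW(\omega_0))=O\ell(\omega_0)\qquad\text{for }O\in\GG.
\end{equation}

\emph{Step 3: Conclusion.} Let $H$ be given by Lemma \ref{glue}. Let $\Theta\in C^q(\R)$ be convex, zero on $(-\infty,0]$, affine near $+\infty$, and such that $\Theta'(t)=(t/\tau)^q$ for $0\le t\le\max h$. Put $G:=\Theta\circ H$. This function is even and convex, and it vanishes near zero because $H(0)\le H_0(0)<0$. Outside a bounded set it is an affine function of $H$, so its derivatives of orders $2,\dots,q$ are bounded.

If $(z,z')$ is not active, then $H\le H_0\le0$ at $\delta_su(z,z')$, and $\partial G$ vanishes there. If $(x,y)\in\supp a\times\supp b$, then \eqref{scaling} and \eqref{remainder} give $\delta_su(\psi_Ix,\psi_Iy)=S^{|I|}W(x,y,c_I)\in Z$. By \eqref{weights} we have $\Theta'(h)=a(x)b(y)|x-y|^{n+s}$, and \eqref{gradG} follows from \eqref{jet}.
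\end{proof}

\section{Singular solutions and proof of Theorems \ref{main} and \ref{main2}}\label{s7}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
Let
\[
F(w):=\frac\eps2|w|^2+G(w).
\]
By Proposition \ref{integrand}, $F$ has the stated properties, and $A=\partial F$ satisfies \eqref{ass} with $\mathfrak m(t)=\min\{t,1\}$. The regularity of $u$ follows from \eqref{defu} and Lemma \ref{single}.

\emph{Step 1: The equation outside $K$.} Let $z\in\Omega\setminus K$. The sums below are locally finite on $\Omega\setminus K$. The point $z$ can be either end of an active pair, and $\partial G$ is odd. So Proposition \ref{integrand} and a change of variables give
\[
\int_{\R^n}\frac{\partial G(\delta_su(z,z'))}{|z-z'|^{n+s}}\dd z'=\sum_I\rho^{-s|I|}S^{|I|}(\mathcal A\ell-\mathcal B\ell)(\psi_I^{-1}z,c_I).
\]
The term $\mathcal B\ell$ corresponding to the empty word vanishes, because $z\notin Y$. We group the terms $\mathcal B\ell$ of the words $Ii$ with the term $\mathcal A\ell$ of $I$. By \eqref{balance}, the sum becomes
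\[
-\eps\sum_I\chi(\psi_I^{-1}z)\,\rho^{-s|I|}S^{|I|}f(\psi_I^{-1}z,c_I)=-\eps\,\LL u(z),
\]
where we used Lemma \ref{memory}, \eqref{scaling} and \eqref{partition}. Hence
\[
\mathrm{p.v.}\int_{\R^n}\frac{\partial F(\delta_su(z,z'))}{|z-z'|^{n+s}}\dd z'=0\qquad\text{for every }z\in\Omega\setminus K.
\]
Multiplying by $\phi\in C_c^\infty(\Omega\setminus K;\R^N)$, integrating and symmetrizing, we obtain $\langle-\mathcal N_Au,\phi\rangle=0$.

\emph{Step 2: The equation across $K$.} The functional $\phi\mapsto\langle-\mathcal N_Au,\phi\rangle$ is continuous on $W^{s,2}(\R^n;\R^N)$, because $u\in W^{s,2}$ and $|A(w)|\le\Lambda|w|$. The functions $\chi_j:=\sum_{|I|=j}\chi_0\circ\psi_I^{-1}$ equal one near $K$, and
\[
\|\chi_j\|_{W^{1,2}}^2\le C_\sigma\rho^{j(n-2-d)}\to0.
\]
For $\phi\in C_c^\infty(\Omega;\R^N)$ we thus have $(1-\chi_j)\phi\to\phi$ in $W^{s,2}$, and the equation holds for $\phi$. Since $\Omega$ is a ball, dilation and mollification extend it to every $\phi\in W^{s,2}(\R^n;\R^N)$ that vanishes outside $\Omega$.

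\emph{Step 3: The singular set.} For $(x,y)\in X\times Y$ and $\omega=(x,y,c_I)$ we have $\langle\ell^0(\omega),W(\omega)\rangle\ge1-C\sigma$, and so $|W(\omega)|\ge1/C$. By \eqref{scaling} and \eqref{remainder},
\[
|u(\psi_Ix)-u(\psi_Iy)|\ge\rho^{s|I|}/C.
\]
Each $x_0\in K$ belongs to $\psi_I(\overline B_R)$ for words $I$ of every length. Both $\psi_Ix$ and $\psi_Iy$ are then within distance $C\rho^{|I|}$ of $x_0$, and \eqref{sing} follows. As $u$ is smooth outside $K$, its singular set is exactly $K$. This proves Theorem \ref{main}. Corollary \ref{cor} follows from it and from \eqref{upper}. \qed

\subsection{Proof of Theorem \ref{main2}}
The map $u_0(z):=(1-\chi_0(2z))u(z)$ belongs to $C_c^\infty(\R^n;\R^N)$ and equals $u$ outside $\Omega$. Let $\phi\in W^{s,2}(\R^n;\R^N)$ vanish outside $\Omega$. Convexity of $G$ and Step 2 above give
\[
\mathcal F(u+\phi)\ge\mathcal F(u)+\frac\eps2\int_{\R^n}\int_{\R^n}|\delta_s\phi|^2\frac{\dd x\dd y}{|x-y|^n}.
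\]
Hence $u$ is the unique minimizer.

By Lemma \ref{memory}, $Du_I=\nn(c_I)\otimes DU+O(\rho^{1-s})$ on $Y$. One component of $U$ equals $z_1^2$ on $Y$. Comparing points near $e$ with points near $-e$, we see that the Gagliardo seminorm satisfies $[Du_I]_{W^{t,2}(Y)}\ge1/C_\sigma$ for all $I$ and all $t\in(0,1)$. The sets $\psi_I(Y)$ with $|I|\ge1$ are pairwise disjoint and contained in $B_\sigma$. Scaling therefore gives
\[
[Du]^2_{W^{t,2}(B_\sigma)}\ge\frac1{C_\sigma}\sum_{j\ge1}m^j\rho^{j(n-2+2s-2t)}=\frac1{C_\sigma}\sum_{j\ge1}\rho^{j(n-2-d-2(t-s))}.
\]
The series diverges in the range of $t$ given in \eqref{nodiff}. \qed

\end{document}
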